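\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\P\relax
\DeclareMathOperator{\P}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\TV}{TV}
\newcommand*{\kl}[2]{\operatorname{KL}(#1\parallel#2)}
\newcommand*{\inner}[2]{\langle #1, #2 \rangle}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\Sph}{\mathbb{S}^{d-1}}
\newcommand*{\cG}{\mathcal{G}}
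\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cQ}{\mathcal{Q}}
\newcommand*{\x}{\bm{x}}
\newcommand*{\y}{\bm{y}}
\newcommand*{\z}{\bm{z}}
\newcommand*{\g}{\bm{g}}
\newcommand*{\X}{\bm{X}}
\newcommand*{\va}{\bm{a}}
\newcommand*{\vb}{\bm{b}}
\newcommand*{\bra}{\overline{a}}
\newcommand*{\brs}{\overline{s}}
\newcommand*{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}
\title{A short proof of the phase transition in noisy\\
high-dimensional random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noisy random geometric graph $\cG(n,p,d,q)$ is built on $n$ independent
uniform points of the sphere $\Sph$. Each pair keeps its geometric adjacency
with probability $q$ and is otherwise redrawn as in the \ER{} graph $\cG(n,p)$.
For fixed $p$, Liu and R\'acz proved that the two models are asymptotically
indistinguishable if $nq\to0$ or $d\gg n^3q^2$, and that signed triangles tell
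them apart if $d\ll n^3q^6$.

We give a short, self-contained proof of this theorem. Both halves rest on one
formula, which expresses the overlap of two spherical caps through the overlap
of two arcs of a circle. No random matrices, special functions, or asymptotic
expansions are needed. The two impossibility regimes follow from a single
inequality, which in fact requires only $d\gg n^3q^4$.
\end{abstract}

\section{Introduction}\label{se:intro}

Many network models explain edges by the proximity of hidden positions. Since
only the graph is observed, one would like to know whether these positions leave
any trace in it. Devroye, Gy\"orgy, Lugosi, and Udina~\cite{DGLU} found that,
for points on a sphere, the trace disappears as the dimension grows. Bubeck,
Ding, Eldan, and R\'acz~\cite{BDER} showed that for dense graphs on $n$ vertices
this happens at dimension of order $n^3$. Liu and R\'acz~\cite{LRa} then added
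noise to the edges and quantified how much it lowers this dimension.

The impossibility proof in~\cite{LRa} passes through a comparison of masked
Wishart and Gaussian matrices, and the detection proof imports two geometric
estimates from~\cite{BDER}. The purpose of this paper is to replace all of these
by one elementary fact about two spherical caps.

\subsection{Random geometric graphs}

Let $p\in(0,1)$, $q\in[0,1]$, and $d\ge2$ (for $d=1$ see
Remark~\ref{re:one}). Let $\x_1,\dots,\x_n$ be independent uniform points of
the unit sphere $\Sph\subset\mathbb{R}^d$. Define $t=t_{p,d}\in(-1,1)$ by
$\P(\inner{\x_1}{\x_2}\ge t)=p$, and write
\[
\brs(u)\coloneqq\mathbf{1}\{u\ge t\}-p
\]
for the centered step function. In $\cG(n,p,d,q)$, the edge indicators
$a_{i,j}=a_{j,i}$ of the pairs $i<j$ are independent given the points, and
\begin{equation}\label{eq:model}
\P(a_{i,j}=1\mid\x_1,\dots,\x_n)=p+q\,\brs(\inner{\x_i}{\x_j}).
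\end{equation}
Thus $q=0$ gives $\cG(n,p)$ and $q=1$ gives the hard random geometric graph.
The parameters $d$ and $q$ may depend on $n$, and limits are taken as
$n\to\infty$.

\subsection{Main results}

The theorem to be proved is the following, where $\TV$ denotes total variation
distance.

\begin{theorem}[Detecting geometry; {\cite[Theorem~1.1]{LRa}}]\label{th:det}
Fix $p\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item (Impossibility) $\TV(\cG(n,p),\cG(n,p,d,q))\to0$ whenever $nq\to0$ or
$n^3q^2/d\to0$.
\item (Possibility) $\TV(\cG(n,p),\cG(n,p,d,q))\to1$ whenever
$n^3q^6/d\to\infty$.
\end{enumerate}
\end{theorem}

We obtain it from two finite-sample bounds.

\begin{theorem}\label{th:quant}
For each $p\in(0,1)$ there is a constant $C_p<\infty$ such that, for all
$n\ge3$, $d\ge2$, and $q\in(0,1]$,
\begin{align}
\TV(\cG(n,p),\cG(n,p,d,q))
&\le\frac{1}{9p(1-p)}\sqrt{\frac{n^3q^4}{d}},\label{eq:upper}\\
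\TV(\cG(n,p),\cG(n,p,d,q))
&\ge1-C_p\biggl(\frac{d}{n^3q^6}+\frac{1}{n^2q^2}\biggr).\label{eq:lower}
\end{align}
\end{theorem}

Theorem~\ref{th:det}(a) follows from~\eqref{eq:upper} because
$n^3q^4/d\le\min\{(nq)^3,\,n^3q^2/d\}$. Theorem~\ref{th:det}(b) follows
from~\eqref{eq:lower} because $n^2q^2\ge(n^3q^6/d)^{1/3}$.

Two by-products are worth noting. The bound~\eqref{eq:lower} holds in every
dimension, whereas for general $p$ the argument of~\cite{LRa} assumes that $d$
exceeds a constant depending on $p$. Also, \eqref{eq:upper} enlarges the
impossibility region of~\cite{LRa}, as shown in Figure~\ref{fg:diag}.

\begin{corollary}[Phase diagram]\label{co:diag}
Fix $p\in(0,1)$ and $\alpha,\beta>0$, and take $d=\lceil n^\alpha\rceil$ and
$q=n^{-\beta}$. Then $\TV(\cG(n,p),\cG(n,p,d,q))$ tends to $0$ if
$\alpha+4\beta>3$, and to $1$ if $\alpha+6\beta<3$.
\end{corollary}

\begin{figure}[ht]
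\centering
\begin{tikzpicture}[xscale=2,yscale=2.6]
\fill[green!35] (0,0) -- (0,0.5) -- (3,0) -- cycle;
\fill[yellow!50] (0,0.5) -- (0,0.75) -- (3,0) -- cycle;
\fill[red!25] (0,0.75) -- (0,1.2) -- (3.5,1.2) -- (3.5,0) -- (3,0) -- cycle;
\draw[->] (0,0) -- (3.65,0) node[below] {$\alpha$};
\draw[->] (0,0) -- (0,1.32) node[left] {$\beta$};
\draw (0,0.5) node[left] {$1/2$} -- (3,0) node[below] {$3$};
\draw (0,0.75) node[left] {$3/4$} -- (3,0);
\draw[dashed] (0,1) node[left] {$1$} -- (1,1) -- (3,0);
\node at (0.75,0.15) {possible};
\node at (2.7,0.85) {impossible};
\end{tikzpicture}
\caption{The regions of Corollary~\ref{co:diag}. Theorem~\ref{th:det}(a) covers
the region above the dashed line. The middle wedge is not decided here.}
\label{fg:diag}
\end{figure}

The proof studies one function: the covariance $\gamma$ of the indicators of two
caps, viewed as a function of the inner product of their centers. Slicing the
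sphere into circles shows that $\gamma$ is monotone and that
$\abs{\gamma(u)-\gamma(0)}\le\abs{u}/4$ on all of $[-1,1]$, for every $p$
and~$d$. This inequality gives both the impossibility bound and the variance of
the signed triangle count. Monotonicity turns the mean of that count into the
integral of a nonnegative function, so there is no cancellation to control.

\subsection{Related work}

Several ingredients below are borrowed, and we reprove each of them.
Lemma~\ref{le:kl} is an inequality from a second paper of Liu and
R\'acz~\cite{LRb}. They applied it to smooth connection functions of Gaussian
points, where a fourth power of the noise parameter also appears. Bangachev and
Bresler~\cite{BB} used it for other latent spaces. The underlying idea of
revealing one vertex at a time appears earlier in~\cite{BG,BBN}. The signed
triangle statistic is due to~\cite{BDER}, and our variance computation follows
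the case analysis of~\cite{BDER,LRa}. Projecting onto the plane of two centers
is a classical device. It is used for hemispheres in~\cite{LRa}, and the arc
computation in Lemma~\ref{le:caps} appears for general caps in work of Hu on
connectivity~\cite[Appendix~A.1]{Hu}. Our contribution is to show that this
computation supplies every geometric estimate that Theorem~\ref{th:det} needs.

Recent work has concentrated on sharp thresholds in harder settings. For sparse
hard graphs, Liu, Mohanty, Schramm, and Yang~\cite{LMSY} control intersections of
caps by optimal transport, and Hunter, Milojevi\'c, and Sudakov~\cite{HMS}
estimate the probabilities of individual graphs. Mao, Wu, and Xu~\cite{MWX}
settle the case of smooth kernels by analyzing the posterior law of the points.
Huang and Li~\cite{HL} treat wider classes of fixed kernels, and handle those
with a jump by comparing laws of Gram matrices.

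The closest treatment of the step function is that of Du, Mao, Sun, Wu, and
Xu~\cite{DMSWX}, whose function $\eta_2$ is our $\gamma/(p(1-p))$. They bound it
by a Taylor expansion near zero and by separate arguments in two further ranges
of the inner product. For fixed $p$, the inequality~\eqref{eq:lip} below takes
the place of all three. It is too crude for their problem, in which $p\to0$.

\subsection{Open problems}

Our argument does not decide the range $n^3q^6\lesssim d\lesssim n^3q^4$. The
spectral criterion conjectured in~\cite{MWX} would put the boundary at
$d\asymp n^3q^6$, although that criterion fails for some other
kernels~\cite{Luo}. Lemma~\ref{le:kl} reveals the positions of the earlier
vertices, which is wasteful when $q$ is small. It would be interesting to avoid
this loss by an argument of comparable length.

\subsection{Outline of the paper}

Section~\ref{se:pre} fixes notation and proves the estimates for $\gamma$.
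Section~\ref{se:imp} proves~\eqref{eq:upper}, and Section~\ref{se:pos}
proves~\eqref{eq:lower}.

\section{Notations and preliminaries}\label{se:pre}

Put $v\coloneqq p(1-p)$, and let $T$ be the inner product of two independent
uniform points of $\Sph$. By rotation invariance, $T$ has the law of
$\inner{\x}{\z}$ for any fixed $\x\in\Sph$ and uniform $\z$. It is symmetric,
has no atoms, and has support $[-1,1]$. Moreover $\E[T^2]=1/d$ and
$\E[\brs(T)]=0$. When convenient we realize it as $T=g_1/\norm{\g}$, where $\g$
is a standard normal vector in $\mathbb{R}^d$; then $T$ is independent of
$\norm{\g}$.

For distributions $\cP,\cQ$ on a finite set, with $\cQ$ everywhere positive, let
$\kl{\cP}{\cQ}\coloneqq\E_{\cP}[\log(\cP/\cQ)]$, with the natural logarithm.
We quote only the following textbook facts about it (see, e.g., \cite{CT}).

\begin{proposition}\label{pr:kl}
The map $\cP\mapsto\kl{\cP}{\cQ}$ is convex, and
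$2\TV(\cP,\cQ)^2\le\kl{\cP}{\cQ}$ (Pinsker's inequality). If
$\cQ=\cQ_1\otimes\dots\otimes\cQ_m$ and $(Y_1,\dots,Y_m)\sim\cP$, then
(chain rule)
\[
\kl{\cP}{\cQ}=\sum_{k=1}^m\E\kl{\Law(Y_k\mid Y_1,\dots,Y_{k-1})}{\cQ_k}.
\]
\end{proposition}

For $\x,\y\in\Sph$ and a uniform point $\z$, define
\begin{equation}\label{eq:gamma}
\gamma(\inner{\x}{\y})\coloneqq
\E_{\z}[\brs(\inner{\x}{\z})\,\brs(\inner{\y}{\z})]
=v-\P(\inner{\x}{\z}\ge t>\inner{\y}{\z}).
\end{equation}
By rotation invariance this defines a function $\gamma$ on $[-1,1]$. Clearly
$\gamma(1)=v$. Averaging over $\x$ with $\y$ and $\z$ fixed shows that
$\E[\gamma(T)]=0$.

\begin{lemma}[Two caps]\label{le:caps}
The function $\gamma$ is continuous and nondecreasing, and
\begin{align}
\abs{\gamma(u)-\gamma(0)}&\le\frac{\abs{u}}{4}
&&\text{for }-1\le u\le1,\label{eq:lip}\\
\gamma(u')-\gamma(u)&\ge\frac{u'-u}{2\pi}\,\P(\abs{T}\ge2\abs{t})
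&&\text{for }0\le u\le u'\le1.\label{eq:slope}
\end{align}
\end{lemma}

\begin{proof}
Let $\x$ and $\y$ be at angle $\theta\in[0,\pi]$, and fix a plane through the
origin containing both. The projection of $\z$ onto this plane has a length $R$
and a direction. The direction is uniform on the unit circle and independent of
$R$, and the law of $R$ does not depend on the plane.

Given $R$, the events $\inner{\x}{\z}\ge t$ and $\inner{\y}{\z}\ge t$ say that
the direction lies in arcs $I$ and $J$ of equal length, centered at $\x$ and
$\y$. Put
\[
W\coloneqq2\arccos\min\{1,\abs{t}/R\}\in[0,\pi].
\]
If $t\ge0$, both arcs have length $W\le\pi$, so $I\setminus J$ has length
$\min\{\theta,W\}$. If $t<0$, their complements have length $W$, and the same
conclusion holds for $J^c\setminus I^c=I\setminus J$. Hence,
by~\eqref{eq:gamma},
\begin{equation}\label{eq:arcs}
\gamma(\cos\theta)=v-\frac{1}{2\pi}\E[\min\{\theta,W\}].
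\end{equation}

The right side is nonincreasing and $\frac{1}{2\pi}$-Lipschitz in $\theta$. This
gives continuity and monotonicity. It also gives~\eqref{eq:lip}, since
$\abs{\arccos u-\pi/2}=\abs{\arcsin u}\le\pi\abs{u}/2$.

In~\eqref{eq:slope}, the angles $\arccos u$ and $\arccos u'$ lie in $[0,\pi/2]$
and differ by at least $u'-u$. So~\eqref{eq:arcs} gives
$\gamma(u')-\gamma(u)\ge(u'-u)\P(W\ge\pi/2)/(2\pi)$. Finally, $W\ge\pi/2$
whenever $R\ge2\abs{t}$, and $R\ge\abs{\inner{\x}{\z}}$.
\end{proof}

\begin{corollary}\label{co:mom}
We have $\E[\gamma(T)^2]\le1/(16d)$, and
$\E[e^{\lambda\gamma(T)}]\le e^{\lambda^2/(16d)}$ for all real $\lambda$.
\end{corollary}

\begin{proof}
Let $U\coloneqq\gamma(T)-\gamma(0)$, so that $\abs{U}\le\abs{T}/4$. Since
$\gamma(T)$ is centered, $\E[\gamma(T)^2]\le\E[U^2]\le1/(16d)$. For the same
reason $\E[e^{-\lambda\gamma(T)}]\ge1$. With the inequality of arithmetic and
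geometric means, this gives
\[
\E[e^{\lambda\gamma(T)}]
\le\E[e^{\lambda\gamma(T)}]\E[e^{-\lambda\gamma(T)}]
=\E[e^{\lambda U}]\E[e^{-\lambda U}]
\le\E[\cosh(\lambda U)]^2
\le\E[\cosh(\lambda T/4)]^2.
\]
The function $r\mapsto\cosh\sqrt{r}$ is convex, as its power series has positive
coefficients. Since $\E[\norm{\g}^2]=d$, Jensen's inequality applied given $T$
yields
\[
\E\biggl[\cosh\frac{\lambda T}{4}\biggr]
\le\E\biggl[\cosh\frac{\lambda T\norm{\g}}{4\sqrt d}\biggr]
=\E\biggl[\cosh\frac{\lambda g_1}{4\sqrt d}\biggr]
=e^{\lambda^2/(32d)}.\qedhere
\]
\end{proof}

\section{Impossibility of detecting geometry}\label{se:imp}

We first bound the divergence between the two models in terms of $\gamma$.

\begin{lemma}[cf.\ \cite{LRb}]\label{le:kl}
We have
\[
\kl{\cG(n,p,d,q)}{\cG(n,p)}
\le\sum_{k=1}^{n-1}\log\E[e^{kq^2\gamma(T)/v}].
\]
\end{lemma}

\begin{proof}
Let $\va_k\coloneqq(a_{1,k+1},\dots,a_{k,k+1})$ and
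$\X_k\coloneqq(\x_1,\dots,\x_k)$, and let $\cQ_k$ be the law of $k$ independent
Bernoulli$(p)$ variables. Given $\X_k$, the vector $\va_k$ is independent of
$\va_1,\dots,\va_{k-1}$. Its law given $\va_1,\dots,\va_{k-1}$ is therefore a
mixture of the laws $\Law(\va_k\mid\X_k)$. By the chain rule and convexity,
\[
\kl{\cG(n,p,d,q)}{\cG(n,p)}
\le\sum_{k=1}^{n-1}\E\kl{\Law(\va_k\mid\X_k)}{\cQ_k}.
\]

Write $\y$ for the position of vertex $k+1$. By~\eqref{eq:model}, the density of
$\Law(\va_k\mid\X_k)$ with respect to $\cQ_k$ at $\vb\in\{0,1\}^k$ is
\[
L(\vb,\X_k)=\E_{\y}\biggl[\prod_{i=1}^k\ell(b_i,\x_i,\y)\biggr],
\qquad
\ell(b,\x,\y)\coloneqq1+\frac{q}{v}(b-p)\,\brs(\inner{\x}{\y})\ge0.
\]
Take $\vb\sim\cQ_k$ independent of $\X_k$. Since $\E[L]=1$, Jensen's inequality
under the measure with density $L$ bounds the $k$th summand by
$\E[L\log L]\le\log\E[L^2]$.

Now expand $L^2$ using two independent uniform points $\y$ and $\y'$. The pairs
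$(b_i,\x_i)$ are independent, and $b_i-p$ has mean $0$ and variance $v$. Hence
\[
\E[L^2]
=\E_{\y,\y'}\Bigl[\E_{b_1,\x_1}[\ell(b_1,\x_1,\y)\,\ell(b_1,\x_1,\y')]^k\Bigr]
=\E\biggl[\biggl(1+\frac{q^2}{v}\gamma(T)\biggr)^{k}\biggr].
\]
The base of the last power is nonnegative because $\ell\ge0$, so the inequality
$1+x\le e^x$ finishes the proof.
\end{proof}

Pinsker's inequality, Lemma~\ref{le:kl}, and Corollary~\ref{co:mom} now give
\[
2\TV(\cG(n,p),\cG(n,p,d,q))^2
\le\sum_{k=1}^{n-1}\frac{k^2q^4}{16v^2d}
\le\frac{n^3q^4}{48v^2d},
\]
which implies~\eqref{eq:upper}.

\section{Detecting geometry using signed triangles}\label{se:pos}

Let $\bra_{i,j}\coloneqq a_{i,j}-p$ and $N\coloneqq\binom n3$. The signed
triangle statistic of~\cite{BDER} is
\[
\tau\coloneqq\sum_{i<j<k}\tau_{ijk},
\qquad
\tau_{ijk}\coloneqq\bra_{i,j}\bra_{i,k}\bra_{j,k}.
\]
We compute its moments under $\cG(n,p,d,q)$; those under $\cG(n,p)$ are the case
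$q=0$. Given $\x_1$ and $\x_2$, the variables $\bra_{1,2}$,
$\bra_{1,3}\bra_{2,3}$, and $\bra_{1,4}\bra_{2,4}$ are independent.
By~\eqref{eq:model} and~\eqref{eq:gamma}, for $k\ge3$,
\begin{equation}\label{eq:cond}
\E[\bra_{1,2}\mid\x_1,\x_2]=q\,\brs(\inner{\x_1}{\x_2}),
\qquad
\E[\bra_{1,k}\bra_{2,k}\mid\x_1,\x_2]=q^2\gamma(\inner{\x_1}{\x_2}).
\end{equation}

\subsection{Estimating the expectation}

By~\eqref{eq:cond}, $\E[\tau]=Nq^3m_d$, where
$m_d\coloneqq\E[\brs(T)\gamma(T)]$.

\begin{lemma}\label{le:mean}
There is a constant $c_p>0$ such that $m_d\ge c_p/\sqrt d$ for all $d\ge2$.
\end{lemma}

\begin{proof}
Since $\gamma$ is nondecreasing, the product $\brs(u)(\gamma(u)-\gamma(t))$ is
never negative. Also $\abs{\brs}\ge v$ and $\E[\brs(T)]=0$. Therefore
\begin{equation}\label{eq:abs}
m_d=\E[\brs(T)(\gamma(T)-\gamma(t))]\ge v\E\abs{\gamma(T)-\gamma(t)}.
\end{equation}
The function $\gamma$ is continuous, and it is not constant because
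$\gamma(1)>0=\E[\gamma(T)]$. As $T$ has full support, $m_d>0$ for every $d$. It
remains to show that $\liminf_{d\to\infty}\sqrt d\,m_d>0$.

Put $r\coloneqq1/\sqrt{vd}$, and let $d$ be large enough that $2r\le1$. By
symmetry, $\P(T\ge\abs{t})=\min\{p,1-p\}\ge v$. Thus $vt^2\le\E[T^2]=1/d$, that
is, $\abs{t}\le r$. On the event $T\ge2r$, monotonicity and~\eqref{eq:slope}
give
\[
\gamma(T)-\gamma(t)\ge\gamma(2r)-\gamma(r)
\ge\frac{r}{2\pi}\P(\abs{T}\ge2r)=\frac{r}{\pi}\P(T\ge2r).
\]
Inserting this into~\eqref{eq:abs}, we get
\[
\sqrt d\,m_d\ge\frac{\sqrt v}{\pi}\,\P\bigl(\sqrt d\,T\ge2/\sqrt v\bigr)^2.
\]
By the law of large numbers, $\sqrt d\,T=g_1\sqrt d/\norm{\g}$ converges in law
to a standard normal variable. So the right side has a positive limit.
\end{proof}

\subsection{Estimating the variance}

\begin{lemma}\label{le:var}
We have $\Var[\tau]\le N(1+nq^4/d)$.
\end{lemma}

\begin{proof}
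Each $\tau_{ijk}$ has variance at most $1$, and terms on disjoint triples are
independent. The terms $\tau_{123}$ and $\tau_{145}$ are independent given
$\x_1$. Their conditional means are constant by rotation invariance, so they are
uncorrelated.

Finally, each triple shares exactly two vertices with $3(n-3)$ others. Since
$\tau_{123}$ and $\tau_{124}$ have the same mean, \eqref{eq:cond} and
Corollary~\ref{co:mom} bound their covariance by
\[
\E[\tau_{123}\tau_{124}]
=q^4\E[\bra_{1,2}^{\,2}\,\gamma(\inner{\x_1}{\x_2})^2]
\le q^4\E[\gamma(T)^2]\le\frac{q^4}{16d}.
\]
Summing over ordered pairs of triples proves the lemma.
\end{proof}

\subsection{Concluding the proof}

Let $\Delta\coloneqq Nq^3m_d>0$. The mean of $\tau$ is $\Delta$ under
$\cG(n,p,d,q)$ and $0$ under $\cG(n,p)$. Its variance is at most $N(1+nq^4/d)$
under both. By Chebyshev's inequality, the test that declares geometry when
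$\tau\ge\Delta/2$ errs with probability at most $4N(1+nq^4/d)/\Delta^2$ under
each model. Using Lemma~\ref{le:mean} and $N\ge n^3/27$, we conclude that
\[
1-\TV(\cG(n,p),\cG(n,p,d,q))
\le\frac{8(1+nq^4/d)}{Nq^6m_d^2}
\le\frac{216}{c_p^2}\biggl(\frac{d}{n^3q^6}+\frac{1}{n^2q^2}\biggr).
\]
This is~\eqref{eq:lower}. The proofs of Theorems~\ref{th:quant}
and~\ref{th:det} are complete.\qed

\begin{remark}\label{re:one}
For $d=1$ a threshold $t$ exists only when $p=1/2$. In that case $T=\pm1$,
$\gamma(T)=T/4$, and $m_1=1/8$. The conclusions of Corollary~\ref{co:mom} and
Lemma~\ref{le:mean} then hold by inspection, and the rest of the proof is
unchanged.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BB}
K.~Bangachev and G.~Bresler.
Random algebraic graphs and their convergence to Erd\H{o}s--R\'enyi.
\emph{Random Structures \& Algorithms}, 66, 2025. arXiv:2305.04802.

\bibitem{BBN}
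M.~Brennan, G.~Bresler, and D.~Nagaraj.
Phase transitions for detecting latent geometry in random graphs.
\emph{Probability Theory and Related Fields}, 178, 2020. arXiv:1910.14167.

\bibitem{BDER}
S.~Bubeck, J.~Ding, R.~Eldan, and M.~Z. R\'acz.
Testing for high-dimensional geometry in random graphs.
\emph{Random Structures \& Algorithms}, 49(3):503--532, 2016.

\bibitem{BG}
S.~Bubeck and S.~Ganguly.
Entropic CLT and phase transition in high-dimensional Wishart matrices.
\emph{International Mathematics Research Notices}, 2018(2):588--606, 2018.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{DGLU}
L.~Devroye, A.~Gy\"orgy, G.~Lugosi, and F.~Udina.
High-dimensional random geometric graphs and their clique number.
\emph{Electronic Journal of Probability}, 16:2481--2508, 2011.

\bibitem{DMSWX}
H.~Du, C.~Mao, N.~Sun, Y.~Wu, and J.~Xu.
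Resolution of the detection threshold conjecture for random geometric graphs in
the $d>n$ regime. arXiv:2607.02013, 2026.

\bibitem{Hu}
W.~Hu.
Dimension-uniform connectivity laws and hitting times for spherical random
geometric graphs. arXiv:2611.30377, 2026.

\bibitem{HL}
D.~Huang and S.~Li.
Detecting random geometric graphs with general kernel. arXiv:2610.12765, 2026.

\bibitem{HMS}
Z.~Hunter, A.~Milojevi\'c, and B.~Sudakov.
Distinguishability threshold for random geometric graphs.
arXiv:2607.22480, 2026.

\bibitem{LMSY}
S.~Liu, S.~Mohanty, T.~Schramm, and E.~Yang.
Testing thresholds for high-dimensional sparse random geometric graphs.
In \emph{Proceedings of the 54th ACM Symposium on Theory of Computing}, 2022.
arXiv:2111.11316.

\bibitem{LRa}
S.~Liu and M.~Z. R\'acz.
Phase transition in noisy high-dimensional random geometric graphs.
arXiv:2103.15249, 2021.

\bibitem{LRb}
S.~Liu and M.~Z. R\'acz.
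A probabilistic view of latent space graphs and phase transitions.
\emph{Bernoulli}, 29(3), 2023. arXiv:2110.15886.

\bibitem{Luo}
C.~Luo.
Counterexamples to the Mao--Wu--Xu spectral conjecture and a three-scale
boundary for spherical random graphs. arXiv:2609.11662, 2026.

\bibitem{MWX}
C.~Mao, Y.~Wu, and J.~Xu.
Random geometric graphs with smooth kernels: sharp detection threshold and a
spectral conjecture. arXiv:2602.14998, 2026.

\end{thebibliography}

\end{document}
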